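\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newenvironment{quoted}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\G}{\Gamma}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autc}{\Aut_{\mathrm{comp}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\GE}{\operatorname{GE}}

\title{Tame and Wild Automorphisms of\\ Partially Commutative Algebras}
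\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Partially commutative algebras fill the range between polynomial algebras and free
associative algebras. At both ends of this range the search for generators of the
automorphism group is a classical problem. Here we consider the same problem for the
algebras in between.

Let $k$ be a field and let $\G$ be a finite simple graph with vertex set $X$. The
\emph{partially commutative algebra} $A=A(\G)$, also called a \emph{graph algebra}, is the
associative $k$-algebra with generators $X$ and a relation $xy=yx$ for each edge $\{x,y\}$.
An automorphism of $A$ is \emph{elementary} (at $x$) if it sends a vertex $x$ to
$\lambda x+a$, where $\lambda\in k^*$ and $a$ does not involve $x$, and fixes the other
vertices. An automorphism is \emph{tame} if it is a product of elementary automorphisms
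and automorphisms of $\G$, and \emph{wild} otherwise. The \emph{tame generators problem}
asks whether every automorphism is tame.

The answer is positive for $k[x,y]$, by Jung \cite{Jung} and van der Kulk \cite{Kulk}, and
for $k\langle x,y\rangle$, by Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML}. In
characteristic zero it is negative for $k[x,y,z]$, by Shestakov and Umirbaev \cite{SU}, and
for $k\langle x,y,z\rangle$, by Umirbaev \cite{Um}. For general graphs, Kim, Makar-Limanov,
Neggers and Roush \cite{KMNR} showed that $A(\G)$ determines $\G$, and the linear
automorphisms are understood through work on graph Lie algebras, beginning with Dani and
Mainkar \cite{DM}. We know of no description of the non-linear automorphisms for general
graphs. By contrast, generators for the automorphism group of every partially commutative
\emph{group} were found by Servatius \cite{Ser} and Laurence \cite{Lau}.

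In this paper we decompose $\Aut(A)$, for every graph and every field, and reduce the tame
generators problem to the factors of the decomposition. We use the admissible sets of
Duncan and Remeslennikov \cite{DR}. The admissible set $\ad(x)$ consists of the vertices
which commute with all neighbours of $x$. Distinct vertices with the same admissible set
are \emph{twins}, and the \emph{class} $[x]$ consists of $x$ and its twins. Three kinds of
subgroup of $\Aut(A)$ appear.
\begin{itemize}
\item The group $\St(\cK)$ of automorphisms which preserve, for every $x$, the subalgebra
generated by $\ad(x)$ (Definition \ref{defn:st}).
\item The finite group $\Autc(\G)$ of graph automorphisms which respect a fixed ordering of
each class (Section \ref{sec:order}).
\item For each class, the group $H_{[x]}$ of elements of $\St(\cK)$ which fix all vertices
outside $[x]$, and its subgroup $E_{[x]}$ generated by elementary automorphisms
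(Definition \ref{defn:H}).
\end{itemize}
Our main structural result is the following.

\begin{quoted}{thm:main}
For every graph $\G$ and every field $k$,
\[\Aut(A)=\St(\cK)\rtimes\Autc(\G).\]
\end{quoted}

The corresponding theorem for groups is proved in \cite{DR}, where the admissible subgroups
are preserved only up to conjugacy. It is deduced there from Laurence's generators. For
algebras no generating set is available at the outset, and we work instead with derivations
of Fox type. We attach an ``axis'' to each element involving a given vertex, in imitation of
the axis of a hyperbolic isometry of a tree. Axes are series with coefficients in a module
over a Mal'cev--Neumann division ring. (Bergman's centraliser theorem \cite{Berg}, and
Poroshenko's description of centralisers in partially commutative Lie algebras \cite{Por},
are earlier results on commuting elements in the same spirit. We do not need them.)

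The group $\St(\cK)$ is an iterated semi-direct product of the groups $H_{[x]}$, and an
automorphism is tame exactly when each of its factors lies in the corresponding $E_{[x]}$
(Theorem \ref{thm:tower}). Call the class $[x]$ \emph{minimal} if $\ad(x)=[x]$, and consider
the condition
\begin{equation}\tag{$*$}\label{star}
\text{every class with more than one vertex is minimal and has two vertices.}
\end{equation}

\begin{quoted}{thm:tame}
\begin{enumerate}[(i)]
\item If $\G$ satisfies \eqref{star} then every automorphism of $A$ is tame.
\item If some class of two vertices is not minimal then $A$ has a wild automorphism.
\item If the polynomial or free algebra generated by some class has a wild automorphism
then so does $A$.
\end{enumerate}
In particular, if $k$ has characteristic zero and no class has more than three vertices,
then every automorphism of $A$ is tame if and only if \eqref{star} holds.
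\end{quoted}

Thus all automorphisms are tame whenever $\G$ has no twins, however many vertices it has.
In characteristic zero the only graphs which the theorem leaves undecided have a class of at
least four vertices. They include the graphs of the polynomial and free algebras of rank at
least four, and we do not settle those classical cases. By (iii), wild automorphisms in
those cases would make \eqref{star} the exact criterion for all graphs.

The same results apply to the partially commutative Lie algebra $L(\G)$. Write $\out(x)$
for the set of vertices of $\ad(x)$ which are neither in $[x]$ nor adjacent to $x$. The next
theorem extends Cohn's theorem \cite{Cohn64} that automorphisms of free Lie algebras of
finite rank are tame.

\begin{quoted}{thm:lie}
If $\out(x)$ spans no edge whenever $x$ has a twin, then every automorphism of $L(\G)$ is
tame. If $\out(x)$ spans an edge for some $x$ with exactly one twin, then $L(\G)$ has a wild
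automorphism.
\end{quoted}

Section \ref{sec:prelim} fixes notation and recalls what we need about admissible sets.
Section \ref{sec:comm} treats commuting elements and introduces axes. Theorem
\ref{thm:main} is proved in Section \ref{sec:decomp}. In Section \ref{sec:st} we analyse
$\St(\cK)$ and prove Theorem \ref{thm:tame}, and Section \ref{sec:lie} deals with Lie
algebras.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an arbitrary field, maps are written on the left, and $[a,b]=ab-ba$.
For $Y\subseteq X$, let $\lk(Y)$ be the set of vertices adjacent to every vertex of $Y$; it
is disjoint from $Y$. Put $x^\perp=\lk(x)\cup\{x\}$. The \emph{blocks} of $Y$ are the
connected components of the graph on $Y$ in which two distinct vertices are joined when they
are \emph{not} adjacent in $\G$. If $P$ is a block of $Y$ then $Y\subseteq P\cup\lk(P)$.

Let $M$ and $G$ be the monoid and the group with the same presentation as $A$. The elements
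of $M$ are called \emph{traces}, and they form a basis of $A$. For $Y\subseteq X$, let
$M(Y)$ and $A(Y)$ be the submonoid and subalgebra generated by $Y$. Sending the vertices
outside $Y$ to zero defines a retraction $\pi_Y:A\to A(Y)$. Hence $A(Y)$ is the algebra of
the full subgraph on $Y$, and is a direct summand of $A$ as an $A(Y)$-bimodule. We use two
standard facts.
\begin{enumerate}[(T1)]
\item Every trace is uniquely a product $uv$, where $u\in M(Y)$ and no vertex of $Y$ is a
left divisor of $v$ (see \cite{traces}). So $A$ is a free left $A(Y)$-module, with basis the
set $T_Y$ of such traces $v$. Symmetrically, $A$ is a free right $A(Y)$-module.
\item The monoid $M$ embeds in $G$, and $G$ has a total order invariant under left and right
multiplication \cite{DT}. In particular $A$ is a domain.
\end{enumerate}

For each $z\in X$ the algebra $A$ is graded by the number of occurrences of $z$, and
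$\deg_z$ denotes the corresponding degree. The \emph{support} $\supp(a)$ of $a\in A$ is the
set of $z$ with $\deg_z(a)>0$. We write $A_+$ for the ideal generated by $X$. A
\emph{translation} is an automorphism which adds a scalar to each vertex.

\begin{lemma}\label{lem:hopf}
If $\phi\in\Aut(A)$ and $\phi(A(Y))\subseteq A(Y)$, then $\phi(A(Y))=A(Y)$.
\end{lemma}
\begin{proof}
The restriction $\psi$ of $\pi_Y\phi^{-1}$ to $A(Y)$ is a left inverse of the restriction of
$\phi$. So $\psi$ is surjective, and it suffices to show that it is injective. After
composing $\psi$ with a translation we may assume that it preserves $I=A(Y)\cap A_+$. It then
induces a surjection, hence a bijection, of each finite-dimensional algebra $A(Y)/I^n$. Thus
$\ker\psi\subseteq\bigcap_nI^n=0$.
\end{proof}

\subsection{Admissible sets}

Following \cite{DR}, define
\[\ad(x)=\bigcap_{y\in\lk(x)}y^\perp,\qquad [x]=\{y\in X:\ad(y)=\ad(x)\},\]
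where $\ad(x)=X$ if $x$ is isolated, and put $\out(x)=\ad(x)\setminus([x]\cup x^\perp)$.
By definition each vertex of $\lk(x)$ commutes with $A(\ad(x))$.

\begin{lemma}[{\cite[Section 2.1]{DR}}]\label{lem:adm}
Let $x,y\in X$.
\begin{enumerate}[(i)]
\item We have $x\in\ad(x)$, and if $y\in\ad(x)$ then $\ad(y)\subseteq\ad(x)$.
\item We have $y\in[x]$ if and only if $x^\perp=y^\perp$ or $\lk(x)=\lk(y)$. Each class
spans either a complete graph or a graph without edges.
\end{enumerate}
\end{lemma}

If $x$ has an adjacent twin $y$, then $\ad(x)\subseteq y^\perp=x^\perp$, so $\ad(x)$ spans a
complete graph.

\begin{defn}\label{defn:st}
Let $\cK=\{\ad(x):x\in X\}$. Let $\St(\cK)$ be the group of all $\phi\in\Aut(A)$ such that
$\phi(A(Y))=A(Y)$ for all $Y\in\cK$.
\end{defn}

By Lemmas \ref{lem:hopf} and \ref{lem:adm}(i), for an automorphism $\phi$ we have
\begin{equation}\label{eq:st}
\phi\in\St(\cK)\iff\supp\phi(x)\subseteq\ad(x)\text{ for all }x\in X.
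\end{equation}

\subsection{Ordering the classes}\label{sec:order}

By Lemma \ref{lem:adm}(i) we may list the classes as $X_1,\ldots,X_s$ in such a way that
\begin{equation}\label{eq:order}
\ad(x)\subseteq X_1\cup\cdots\cup X_i\quad\text{for }x\in X_i.
\end{equation}
Fix also a total order on each class. We regard $\Aut(\G)$ as a subgroup of $\Aut(A)$. Its
elements satisfy $\sigma(\ad(x))=\ad(\sigma x)$, so they permute the classes and normalise
$\St(\cK)$. Let $\Autc(\G)$ consist of those which are order preserving on each class, and
let $\Sigma$ be the group of permutations of $X$ which map each class to itself. Then
\begin{equation}\label{eq:graph}
\Aut(\G)=\Sigma\rtimes\Autc(\G),\qquad \Aut(\G)\cap\St(\cK)=\Sigma.
\end{equation}
The first equality is in \cite[Section 3.1]{DR}, and the second is immediate from the
definition of the classes.

\section{Commuting Elements}\label{sec:comm}

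Given $z\in X$, put $C=A(\lk(z))$. Since $c\otimes1=1\otimes c$ in $A\otimes_CA$ for all
$c\in C$, there is a derivation
\[\partial_z:A\to A\otimes_CA,\qquad \partial_z(z)=1\otimes1,\qquad
\partial_z(x)=0\quad(x\in X\setminus\{z\}).\]

\subsection{Supports}

\begin{lemma}\label{lem:supp}
If $f,g\in A$ commute and $z\in\supp(f)\setminus\supp(g)$, then $\supp(g)\subseteq\lk(z)$.
\end{lemma}
\begin{proof}
We first check that $\partial_zf\neq0$. Grade $A\otimes_CA$ by the $z$-degree of the left
factor. If $w=uzv$ is a trace and $u$ does not involve $z$, then the component of degree zero
of $\partial_zw$ is $u\otimes v$. The map $a\otimes b\mapsto azb$ is well defined on
$A\otimes_CA$. It therefore sends the component of degree zero of $\partial_zf$ to
$f-\pi_{X\setminus\{z\}}(f)$, which is not zero.

As $\partial_zg=0$, the relation $fg=gf$ gives $g\,\partial_zf=(\partial_zf)\,g$. Suppose
that $y\in\supp(g)\setminus\lk(z)$. Elements of $C$ do not involve $y$, so we may also grade
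$A\otimes_CA$ by the $y$-degree of the right factor. Let $m$ and $\bar g$ be the top
components of $\partial_zf$ and $g$ with respect to $y$. Left multiplication preserves this
grading and $\bar g$ has positive degree, so $m\bar g=0$. However, right multiplication by
$\bar g$ is an injective endomorphism of the left $C$-module $A$. Since $A$ is a free right
$C$-module, it remains injective on $A\otimes_CA$. This is a contradiction.
\end{proof}

\begin{corol}\label{cor:supp}
Let $f,g\in A$ and $y\in X$.
\begin{enumerate}[(i)]
\item $f$ commutes with $y$ if and only if $\supp(f)\subseteq y^\perp$.
\item If $f$ and $g$ commute and $P$ is a block of $\supp(f)$, then either $P$ is a block of
$\supp(g)$ or $\supp(g)\subseteq\lk(P)$.
\end{enumerate}
\end{corol}
\begin{proof}
For (i), take $g=y$ in the lemma. For (ii), let $S=\supp(f)$ and $T=\supp(g)$. By the lemma,
each vertex of $S\setminus T$ is adjacent to all of $T$, and each vertex of $T\setminus S$ is
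adjacent to all of $S$. So $P$ lies in $S\setminus T$ or in $S\cap T$. In the first case
$T\subseteq\lk(P)$. In the second, $P$ is a block of $S\cap T$ and hence of $T$.
\end{proof}

\subsection{Axes}

Fix $z\in X$. We enlarge $A\otimes_CA$ so that commutation with any element involving $z$
becomes invertible.

Let $G_0$ be the kernel of the exponent sum of $z$ on $G$, ordered as in (T2). Let $D$ be
the Mal'cev--Neumann division ring of $G_0$ over $k$, consisting of the formal series with
well-ordered support \cite{Neu}. Conjugation by $z$ preserves the order of $G_0$, so it
extends to an automorphism of $D$. Form the skew Laurent polynomial ring
\[R=\bigoplus_{n\in\mathbb Z}R_n,\qquad R_n=Dz^n.\]
It contains $A$, graded by $z$-degree, as a graded subring, and its non-zero homogeneous
elements are invertible. Each $R_n$ is a right $C$-module. Put
\[N_n=R_n\otimes_CA=\bigoplus_{t\in T}R_n\otimes t,\qquad\text{where }T=T_{\lk(z)},\]
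and let $N$ be the space of formal sums $\sum_{n\le n_0}m_n$ with $m_n\in N_n$ and
$n_0\in\mathbb Z$. Then $N$ is an $A$-bimodule. Left multiplication by a homogeneous element
of $z$-degree $d$ maps $N_n$ to $N_{n+d}$, while right multiplication preserves each $N_n$.
Through the natural map $A\otimes_CA\to N$, we regard $\partial_z$ as a derivation with
values in $N$.

\begin{defn}
An element $m\in N$ is a \emph{$z$-axis} of $a\in A$ if $\partial_za=[a,m]$. The set of
elements of $A$ which have $m$ as a $z$-axis is denoted $A_m$.
\end{defn}

The set $A_m$ is the kernel of the derivation $\delta_m:a\mapsto\partial_za-[a,m]$, so it is
a subalgebra.

\begin{prop}\label{prop:axis}
\begin{enumerate}[(i)]
\item If $z\in\supp(f)$ then $f$ has a unique $z$-axis $m$, and every element commuting with
$f$ lies in $A_m$.
\item If $y\in X\setminus z^\perp$, then no subalgebra $A_m$ contains both $y$ and $z$.
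\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $d=\deg_z(f)\ge1$ and let $f_d$ be the top component of $f$. Left multiplication by
$f_d$ is a bijection from $N_n$ to $N_{n+d}$. The remaining terms of the operator
$m\mapsto[f,m]$ raise degree by less than $d$. So any equation $[f,m]=m'$ has exactly one
solution $m\in N$, found one component at a time from the top. Taking $m'=\partial_zf$ gives
the axis. If $g$ commutes with $f$ then $0=\delta_m([f,g])=[f,\delta_m(g)]$, so
$\delta_m(g)=0$.

(ii) Suppose $y\in A_m$. Then $ym=my$, so $ym_n=m_ny$ for each $n$. If $m_n\ne0$, write it as
a finite sum $\sum_tr_t\otimes t$, and choose $t$ of greatest length with $r_t\neq0$. As
$y\notin\lk(z)$, right multiplication by $y$ maps $T$ injectively into itself. Hence $tw$,
with $w=y$, has coefficient $r_t$ in $m_ny$, whereas it is too long to occur in $ym_n$. This
contradiction shows that $m=0$. Since $\partial_zz=1\otimes1\neq0$, we have $z\notin A_m$.
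\end{proof}

\section{Decomposition of $\Aut(A)$}\label{sec:decomp}

\subsection{Linear automorphisms}

An automorphism is \emph{linear} if it preserves the span of $X$. The next lemma is
essentially known (compare \cite{KMNR,DM}). We give a proof valid over every field.

\begin{lemma}\label{lem:linear}
If $\lambda$ is a linear automorphism of $A$, then $\sigma^{-1}\lambda\in\St(\cK)$ for some
$\sigma\in\Aut(\G)$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be adjacent. We claim that each $z\in\supp\lambda(x)$ commutes with each
$w\in\supp\lambda(y)$. Suppose not. By Corollary \ref{cor:supp}(ii), the block $P$ of
$\supp\lambda(x)$ containing $z$ is a block of $\supp\lambda(y)$, and so contains $w$.

Write $\lambda(x)=\sum a_vv$ and $\lambda(y)=\sum b_vv$. These commute, so $a_ub_v=a_vb_u$
for all non-adjacent $u,v$. Hence there is $c\in k^*$ with $b_v=ca_v$ for all $v\in P$. The
support of $\lambda(y-cx)$ therefore lies in $\lk(P)$, so $\lambda^{-1}(z)$ commutes with
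$y-cx$. By Lemma \ref{lem:supp}, every vertex of $\supp\lambda^{-1}(z)$ other than $x$ and
$y$ is adjacent to both. So $\lambda^{-1}(z)$ commutes with $x$, and $z$ commutes with
$\lambda(x)$. As $w\in\supp\lambda(x)\setminus z^\perp$, this contradicts Corollary
\ref{cor:supp}(i), and the claim follows.

A non-zero term in the determinant of $\lambda$ gives a permutation $\sigma$ of $X$ with
$\sigma x\in\supp\lambda(x)$ for all $x$. By the claim $\sigma$ sends edges to edges, so
$\sigma\in\Aut(\G)$. By the claim again,
\[\supp\lambda(x)\subseteq\bigcap_{y\in\lk(x)}(\sigma y)^\perp=\sigma(\ad(x)).\]
Now apply \eqref{eq:st}.
\end{proof}

\subsection{Automorphisms with trivial linear part}

We say that $\phi\in\Aut(A)$ has \emph{trivial linear part} if $\phi(x)-x\in A_+^2$ for all
$x\in X$. In this case $x\in\supp\phi(x)$. We first exclude one configuration, in which the
image of an edge spreads over both factors of a free product.

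\begin{lemma}\label{lem:free}
Let $P\subseteq X$ be the disjoint union of sets $Y$ and $Q$ with no edge between them, and
let $x,y\in Y$ be adjacent. Suppose that $\phi\in\Aut(A)$ has trivial linear part, that
$\phi$ maps $A(\lk(P))$ onto itself, and that $P$ is a block of both $\supp\phi(x)$ and
$\supp\phi(y)$. Then $Q$ is empty.
\end{lemma}
\begin{proof}
Put $f=\phi(x)$ and $g=\phi(y)$. Let $Z$ be the set of vertices of $\lk(P)$ which commute
with all of $\lk(P)$. By Corollary \ref{cor:supp}(i) the centre of $A(\lk(P))$ is $K=A(Z)$,
so $\phi(K)=K$. The elements $f$ and $g$ commute with $\phi(A(\lk(P)))=A(\lk(P))$. By the same
corollary they lie in
\[F=A(P\cup Z)=A(P)\otimes_kK.\]

The subalgebra $B=\phi(A(\{x,y\}\cup Z))$ of $F$ is a polynomial ring $K[f,g]$. Applying
$\phi$ to (T1) shows that $A$ is free over $B$ on each side. As $F$ is a direct summand of
the $B$-bimodule $A$, it is projective over $B$ on each side. Therefore
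\[W=F\otimes_KF=A(P)\otimes_kA(P)\otimes_kK\]
is a projective module over the polynomial ring $B\otimes_KB=K[f,g,f',g']$. Here $f,g$ act
by left multiplication, and $f',g'$ act by right multiplication by $f,g$.

Since there is no edge between $Y$ and $Q$, there is a $K$-linear derivation
$\partial:F\to W$ with
\[\partial q=q\otimes1-1\otimes q\quad(q\in Q),\qquad\partial v=0\quad(v\in Y).\]
Applied to $fg=gf$ it gives $(f-f')\,\partial g=(g-g')\,\partial f$. The elements $f-f'$ and
$g-g'$ are two variables of a coordinate system of $B\otimes_KB$ over $K$, and $W$ is a
direct summand of a free module. It follows that
\begin{equation}\label{eq:inner}
\partial f=(f-f')\,m\quad\text{for some }m\in W.
\end{equation}

Now $M(P)$ is the free product of $M(Y)$ and $M(Q)$. For $w\in M(P)$, the element
$\partial w$ is a sum of distinct terms $\pm u\otimes v$ with $uv=w$. There is one term for
each end of each syllable of $w$ from $M(Q)$. In particular $\partial w\neq0$ if $w$ involves
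$Q$.

Let $p\in P$. The $p$-degree of $\partial f$ in the left factor of $W$ is at most
$\deg_p(f)$. That of $f-f'$ equals $\deg_p(f)$, because $p\in\supp(f)$. Moreover $W$ is free
of rank one over $A(P)\otimes A(P)^{\mathrm{op}}\otimes K$, which is a partially commutative
algebra and hence a domain. So \eqref{eq:inner} shows that $m$ does not involve $p$ in the
left factor. The same holds for the right factor. Hence $m=c(1\otimes1)$ with $c\in K$.

Write $f=\sum_wf_ww$, where $w\in M(P)$ and $f_w\in K$. Collecting the terms $u\otimes v$ of
\eqref{eq:inner} according to the product $uv$, we obtain
\[f_w\bigl(\partial w-c(w\otimes1-1\otimes w)\bigr)=0\quad\text{for all }w\in M(P).\]
We have $f_x\neq0$, because $\phi$ has trivial linear part, and $\partial x=0$. So $c=0$.
Then $f_w=0$ whenever $w$ involves $Q$. As $Q\subseteq\supp(f)$, the set $Q$ is empty.
\end{proof}

\begin{prop}\label{prop:ia}
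Every automorphism of $A$ with trivial linear part lies in $\St(\cK)$.
\end{prop}
\begin{proof}
Let $\phi$ have trivial linear part, and suppose that $\phi\notin\St(\cK)$. By \eqref{eq:st}
there are adjacent vertices $x,y$ and a vertex $z\in\supp\phi(x)$ with $z\notin y^\perp$. Let
$P$ be the block of $\supp\phi(x)$ containing $z$. As $y\in\supp\phi(y)$ and $y\notin\lk(P)$,
Corollary \ref{cor:supp}(ii) shows that $P$ is also a block of $\supp\phi(y)$. In particular
$y\in P$.

Consider the full subgraph of $\G$ on those vertices $v$ for which $P$ is a block of
$\supp\phi(v)$. Let $Y$ be the vertex set of its connected component containing $x$ and $y$.
Since $v\in\supp\phi(v)$ for all $v$, the following hold.
\begin{enumerate}[(a)]
\item If $v\in Y$ then $P\subseteq\supp\phi(v)\subseteq P\cup\lk(P)$, and so
$v\in P\cup\lk(P)$.
\item If $v\notin Y$ is adjacent to a vertex of $Y$, then $\supp\phi(v)\subseteq\lk(P)$ by
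Corollary \ref{cor:supp}(ii), and so $v\in\lk(P)$.
\end{enumerate}
Every vertex of $\lk(P)$ is adjacent to $y$, so one of (a) and (b) applies to it.

Suppose first that $P\subseteq Y$. Then $\phi$ maps $A(P\cup\lk(P))$ into itself, and hence
onto itself by Lemma \ref{lem:hopf}. Let $m$ be the $z$-axis of $\phi(y)$. For $v\in Y$, all
the elements $\phi(v)$ involve $z$. By Proposition \ref{prop:axis}(i) and the connectivity of
$Y$, they all have $z$-axis $m$. For $v\in\lk(P)$, the element $\phi(v)$ commutes with
$\phi(y)$, so it too lies in $A_m$. Therefore
\[A(P\cup\lk(P))=\phi\bigl(A(P\cup\lk(P))\bigr)\subseteq A_m.\]
Since $y,z\in P$, this contradicts Proposition \ref{prop:axis}(ii).

So $Q=P\setminus Y$ is not empty. By (b), no vertex of $Q$ is adjacent to a vertex of $Y$.
Hence $Y$ does not meet $\lk(P)$, and $Y\subseteq P$ by (a). Thus (b) applies to every vertex
of $\lk(P)$, and $\phi$ maps $A(\lk(P))$ onto itself by Lemma \ref{lem:hopf}. This
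contradicts Lemma \ref{lem:free}.
\end{proof}

\begin{theorem}\label{thm:main}
For every graph $\G$ and every field $k$,
\[\Aut(A)=\St(\cK)\rtimes\Autc(\G).\]
\end{theorem}
\begin{proof}
The group $\Aut(\G)$ normalises $\St(\cK)$. In view of \eqref{eq:graph}, it suffices to show
that these two groups generate $\Aut(A)$. Let $\phi\in\Aut(A)$. Translations lie in
$\St(\cK)$, so we may assume that $\phi(A_+)=A_+$. Let $\lambda(x)$ be the component of
$\phi(x)$ of total degree one. For adjacent $x,y$, the component of degree two of
$[\phi(x),\phi(y)]=0$ is $[\lambda(x),\lambda(y)]$. So $\lambda$ extends to an endomorphism
of $A$, and the same construction applied to $\phi^{-1}$ gives its inverse. Now apply Lemma
\ref{lem:linear} to $\lambda$ and Proposition \ref{prop:ia} to $\lambda^{-1}\phi$.
\end{proof}

\section{The Stabiliser $\St(\cK)$ and Tame Automorphisms}\label{sec:st}

Let $\lambda\in k^*$ and $a\in A(X\setminus\{x\})$. By Corollary \ref{cor:supp}(i), the
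substitution $x\mapsto\lambda x+a$ respects the relations exactly when
$\supp(a)\subseteq\ad(x)$. So all elementary automorphisms lie in $\St(\cK)$.

\begin{defn}\label{defn:H}
Let $H_{[x]}$ be the group of elements of $\St(\cK)$ which fix every vertex outside $[x]$.
Let $E_{[x]}$ be its subgroup generated by the elementary automorphisms at vertices of $[x]$.
If $[x]=X_i$ we also write $H_i$ and $E_i$.
\end{defn}

\begin{lemma}\label{lem:extend}
Let $[x]\subseteq Y\subseteq\ad(x)$.
\begin{enumerate}[(i)]
\item Each automorphism $\theta$ of $A(Y)$ which fixes $Y\setminus[x]$ pointwise extends to
a unique element $\tilde\theta$ of $H_{[x]}$.
\item If $\tilde\theta\in E_{[x]}$, then $\theta$ is a product of elementary automorphisms of
$A(Y)$ at vertices of $[x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\theta$ by the identity on $X\setminus Y$. The only relations to be checked come from
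edges $\{u,v\}$ with $u\in[x]$ and $v\notin Y$. For these, $v$ commutes with $A(\ad(u))$,
which contains $A(Y)$. The extension of $\theta^{-1}$ is an inverse, and
$\tilde\theta\in\St(\cK)$ by \eqref{eq:st}. This proves (i).

Each element of $H_{[x]}$ preserves $\ker\pi_Y$, and so induces an automorphism of $A(Y)$.
This homomorphism sends $\tilde\theta$ to $\theta$. It sends elementary automorphisms at
vertices of $[x]$ to automorphisms of the same kind, which proves (ii).
\end{proof}

Taking $Y=\ad(x)$, we identify $H_{[x]}$ with the group of all automorphisms of $A(\ad(x))$
which fix $\ad(x)\setminus[x]$ pointwise.

\begin{theorem}\label{thm:tower}
The group $\St(\cK)$ is an iterated semi-direct product of the groups $H_i$. Every
$\phi\in\Aut(A)$ is uniquely a product
\[\phi=h_s\cdots h_1\sigma,\qquad h_i\in H_i,\quad\sigma\in\Autc(\G),\]
and $\phi$ is tame if and only if $h_i\in E_i$ for all $i$.
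\end{theorem}
\begin{proof}
Let $Y_i=X_1\cup\cdots\cup X_i$. By \eqref{eq:order} the group $\St(\cK)$ preserves
$A(Y_i)$. Let $S_i$ be the kernel of its action on $A(Y_i)$, so that $S_0=\St(\cK)$ and
$S_s=1$. For $x\in X_i$, an element of $S_{i-1}$ restricts to an automorphism of $A(\ad(x))$
which fixes $\ad(x)\setminus[x]$. By Lemma \ref{lem:extend} it agrees on $Y_i$ with a unique
element of $H_i$. Hence $S_{i-1}=S_i\rtimes H_i$. With Theorem \ref{thm:main}, this gives the
factorisation and its uniqueness.

Let $j<i$, let $h\in H_j$, and let $\varepsilon:x\mapsto\lambda x+a$ be elementary at
$x\in X_i$. By \eqref{eq:order}, $h$ preserves $A(X\setminus\{x\})$. So
$h\varepsilon h^{-1}$ is the elementary automorphism $x\mapsto\lambda x+h(a)$. Thus $H_j$
normalises $E_i$, and the group $E$ generated by all elementary automorphisms is
$E_s\cdots E_1$.

Graph automorphisms normalise $E$. Also $\Sigma\le E$, since a permutation of a class is a
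product of elementary linear transformations of its span. So the tame automorphisms form the
set $E_s\cdots E_1\Autc(\G)$, and the last statement follows from uniqueness.
\end{proof}

\subsection{Classes of one vertex}

\begin{prop}\label{prop:one}
If $[x]=\{x\}$ then every element of $H_{[x]}$ is elementary.
\end{prop}
\begin{proof}
The vertices of $Z=\ad(x)\cap\lk(x)$ are central in $A(\ad(x))$, and $x$ commutes with no
vertex of $\out(x)$. So a trace of $M(\ad(x))$ of $x$-degree $d$ is uniquely of the form
\[c\,b_0xb_1\cdots xb_d,\qquad c\in M(Z),\quad b_j\in M(\out(x)).\]
Order the traces of each $x$-degree lexicographically by $(c,b_0,\ldots,b_d)$, using (T2) in
each coordinate. Suppose that $w$ has $x$-degree $e$, and that $w_1,\ldots,w_e$ have
$x$-degree $d\ge1$. Let $w(w_1,\ldots,w_e)$ be the trace obtained by replacing the $j$th
occurrence of $x$ in $w$ by $w_j$, for each $j$. The order in (T2) is invariant on both
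sides, so this operation is strictly increasing in each of its $e+1$ arguments.

Let $h\in H_{[x]}$. Let $\bar f$ and $\bar g$ be the top components of $h(x)$ and
$h^{-1}(x)$ with respect to $x$. Their degrees $d$ and $e$ are positive, as $h$ and $h^{-1}$
are surjective. The component of degree $de$ of $h(h^{-1}(x))$ is a sum of non-zero multiples
of the traces $w(w_1,\ldots,w_e)$, where $w$ occurs in $\bar g$ and the $w_j$ occur in
$\bar f$. The greatest of these traces arises only from the greatest choice of each argument,
so it does not cancel. Neither does the least.

Since $h(h^{-1}(x))=x$, both of these traces equal $x$. Hence $d=e=1$, and the greatest and
least traces of $\bar f$ both equal $x$. So $\bar f=\lambda x$ with $\lambda\in k^*$, as
required.
\end{proof}

\subsection{Classes of two vertices}

For a commutative ring $S$, let $\GE_2(S)$ be the group generated by the invertible
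triangular $2\times2$ matrices over $S$. We use two classical results, both valid over any
field.
\begin{enumerate}[(W1)]
\item (Nagata \cite{Nag}; see also \cite[Section 5.1]{Essen}.) With $u=tx+y^2$, the
automorphism $x\mapsto x-2yu-tu^2$, $y\mapsto y+tu$, $t\mapsto t$ of $k[x,y,t]$ is not a
product of elementary automorphisms at $x$ and $y$.
\item (Cohn \cite{Cohn66}.) The matrix
$\left(\begin{smallmatrix}1+t_1t_2&-t_1^2\\t_2^2&1-t_1t_2\end{smallmatrix}\right)$ has
determinant $1$ but does not lie in $\GE_2(k[t_1,t_2])$.
\end{enumerate}

\begin{prop}\label{prop:two}
Let $[x]=\{x,y\}$ have two vertices. Then $H_{[x]}=E_{[x]}$ if and only if $[x]$ is minimal.
\end{prop}
\begin{proof}
If $[x]$ is minimal, then $H_{[x]}$ is $\Aut(k[x,y])$ or $\Aut(k\langle x,y\rangle)$. Both
groups are generated by elementary automorphisms \cite{Jung,Kulk,Cz,ML}.

Otherwise choose $t\in\ad(x)\setminus[x]$ and let $Y=\{x,y,t\}$. By Lemma \ref{lem:extend},
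it suffices to find an automorphism $\theta$ of $A(Y)$ which fixes $t$ and is not a product of
elementary automorphisms at $x$ and $y$.

Suppose that $t$ is adjacent to $x$. Then $t$ is central in $A(Y)$. Put $u=tx+y^2$ and
\[\theta(x)=x-yu-uy-tu^2,\qquad\theta(y)=y+tu.\]
Then $\theta(u)=u$, and replacing $u$ by $-u$ in these formulae gives the inverse of
$\theta$. On the commutative quotient $k[x,y,t]$ of $A(Y)$, the map $\theta$ induces the
automorphism of (W1). So $\theta$ has the required property.

Suppose that $t$ is not adjacent to $x$. By Lemma \ref{lem:adm} and the remark following it,
$A(Y)$ is the free algebra $k\langle x,y,t\rangle$. We take Anick's automorphism
\[\theta(x)=x+t(xt-ty),\qquad\theta(y)=y+(xt-ty)t,\]
and argue as Drensky and Yu do (see \cite{DY}). The elements of degree one in $x,y$ form a
free $k[t_1,t_2]$-module on $x$ and $y$, where $t_1$ and $t_2$ act as left and right
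multiplication by $t$. Let $\psi$ be an automorphism fixing $t$, and let $p,q\in k[t]$.
Substitute $p+x$ and $q+y$ for $x$ and $y$ in $\psi(x)$ and $\psi(y)$, and take the terms of
degree one. This gives the Jacobian matrix of $\psi$ at $(p,q)$, with entries in
$k[t_1,t_2]$.

By the chain rule, a Jacobian matrix of a composite is a product of Jacobian matrices of the
factors, at suitable points. Those of an elementary automorphism at $x$ or $y$ are invertible
and triangular. The Jacobian matrix of $\theta$ at $(0,0)$ is the matrix of (W2), so again
$\theta$ has the required property.
\end{proof}

\subsection{The tame generators problem}

\begin{theorem}\label{thm:tame}
\begin{enumerate}[(i)]
\item If $\G$ satisfies \eqref{star} then every automorphism of $A$ is tame.
\item If some class of two vertices is not minimal then $A$ has a wild automorphism.
\item If the polynomial or free algebra generated by some class has a wild automorphism
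then so does $A$.
\end{enumerate}
In particular, if $k$ has characteristic zero and no class has more than three vertices,
then every automorphism of $A$ is tame if and only if \eqref{star} holds.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:tower}, all automorphisms are tame if and only if $H_i=E_i$ for all $i$.
So (i) and (ii) follow from Propositions \ref{prop:one} and \ref{prop:two}, and (iii) follows
from Lemma \ref{lem:extend} with $Y=[x]$. In characteristic zero, both $k[x,y,z]$ and
$k\langle x,y,z\rangle$ have wild automorphisms \cite{SU,Um}. This gives the last statement.
\end{proof}

\begin{corol}
If $\G$ has no twins, then all automorphisms of $A$ are tame and $\Aut(A)$ is virtually
soluble. If moreover $\ad(x)=\{x\}$ for all $x$, then
\[\Aut(A)=(k\rtimes k^*)^X\rtimes\Aut(\G).\]
\end{corol}
\begin{proof}
By Proposition \ref{prop:one}, $H_{[x]}$ is the semi-direct product of the additive group of
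$A(\ad(x)\setminus\{x\})$ by $k^*$. Now apply Theorem \ref{thm:tower}.
\end{proof}

\begin{exam}
\begin{enumerate}[(a)]
\item In a cycle of length at least five we have $\ad(x)=\{x\}$ for all $x$, so every
automorphism is affine. The same holds for almost all graphs. Indeed, the proportion of
graphs on $n$ labelled vertices with some $\ad(x)\ne\{x\}$ is at most $n^2(3/4)^{n-2}$.
\item The path with consecutive vertices $a,b,c,d$ has no twins. Its admissible sets are
$\{a,b,c\}$, $\{b\}$, $\{c\}$ and $\{b,c,d\}$. So $\Aut(A)$ is generated by the reflection,
the affine changes of single variables, and the maps $a\mapsto a+p$ and $d\mapsto d+p$ with
$p\in k[b,c]$.
\item All automorphisms of $k\langle x,y\rangle\otimes k\langle z,t\rangle$ and of the free
product $k[x,y]*k[z]$ are tame. The algebra $k\langle x,y\rangle\otimes k[t]$ has wild
automorphisms, because the class $\{x,y\}$ is not minimal.
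\end{enumerate}
\end{exam}

\section{Partially Commutative Lie Algebras}\label{sec:lie}

Let $L=L(\G)$ be the Lie algebra over $k$ with generators $X$ and a relation $[x,y]=0$ for
each edge. Let $L(Y)$ be the subalgebra generated by $Y\subseteq X$. Elementary, tame and
wild automorphisms of $L$ are defined as for $A$, with $a\in L(X\setminus\{x\})$.

The universal enveloping algebra of $L$ is $A$, so $\Aut(L)\le\Aut(A)$. The retraction
$\pi_Y$ shows that $L\cap A(Y)=L(Y)$. By Theorem \ref{thm:main}, every automorphism of $L$ is
therefore the product of a graph automorphism and an automorphism which preserves each
$L(\ad(x))$. The proofs of Lemma \ref{lem:extend} and Theorem \ref{thm:tower} now apply with
$L$ in place of $A$. Consequently all automorphisms of $L$ are tame if and only if, for each
$x$, the group $H_{[x]}\cap\Aut(L)$ is generated by elementary automorphisms of $L$ at
vertices of $[x]$.

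\begin{theorem}\label{thm:lie}
If $\out(x)$ spans no edge whenever $x$ has a twin, then every automorphism of $L(\G)$ is
tame. If $\out(x)$ spans an edge for some $x$ with exactly one twin, then $L(\G)$ has a wild
automorphism.
\end{theorem}
\begin{proof}
Assume the first hypothesis, and let $h\in H_{[x]}\cap\Aut(L)$. If $x$ has no twin, then $h$
is elementary by Proposition \ref{prop:one}. If $h$ is linear, then it is a product of
elementary automorphisms at vertices of $[x]$, by linear algebra. This covers the case in
which $x$ has an adjacent twin, since $L(\ad(x))$ is then Abelian.

In the remaining case $L(\ad(x))$ is the direct product of the span of $\ad(x)\cap\lk(x)$ and
the free Lie algebra $L'=L([x]\cup\out(x))$. Composing $h$ with elementary automorphisms
which add central elements to the vertices of $[x]$, we may assume that $h$ restricts to an
automorphism of $L'$.

We use the reduction on which Cohn's theorem rests \cite{Cohn64}. Suppose that
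$f_1,\ldots,f_n$ are the images of the free generators under a non-linear automorphism of a
free Lie algebra. Then for some $f_j$ of degree greater than one there is a Lie polynomial $p$
in the other $f_i$ with $\deg(f_j-p)<\deg(f_j)$. In our case $h$ fixes $\out(x)$, so $f_j$ is
the image of a vertex of $[x]$. Thus elementary automorphisms at vertices of $[x]$ reduce $h$
to a linear automorphism. This proves the first statement.

Now let $[x]=\{x,y\}$, and let $t_1,t_2\in\out(x)$ be adjacent. Then $x$ and $y$ are not
adjacent, and $L'=L(\{x,y,t_1,t_2\})$ has $[t_1,t_2]=0$ as its only relation. The ring
$S=k[t_1,t_2]$ acts on $L'$ by the adjoint action. So the invertible matrix of (W2), applied
to the column $(x,y)$, defines an automorphism $\theta$ of $L'$ fixing $t_1$ and $t_2$.

Let $V$ be the span of $t_1,t_2$, and consider homomorphisms from $L'$ to the Lie algebra
$V\ltimes S^2$ which are the identity on $V$. Such a homomorphism is given by
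$x\mapsto p+\xi$ and $y\mapsto q+\eta$, with $p,q\in V$ and $\xi,\eta\in S^2$. Precomposing it
with an automorphism which fixes $V$ multiplies the column $(\xi,\eta)$ by a matrix over $S$.
This matrix depends only on the automorphism and on $(p,q)$. For an elementary automorphism
at $x$ or $y$ it is invertible and triangular. For $\theta$, at $p=q=0$, it is the matrix of
(W2). Hence $\theta$ is not a product of elementary automorphisms at $x$ and $y$, and its
extension to $L$ is wild.
\end{proof}

Theorem \ref{thm:lie} decides the tame generators problem for $L(\G)$ whenever no class has
more than two vertices. By the Lie version of Lemma \ref{lem:extend}, a positive answer to
the following question would decide it for all graphs.

\begin{que}
Let $r\ge3$. Does the Lie algebra
$\langle x_1,\ldots,x_r,t_1,t_2\mid[t_1,t_2]=0\rangle$ have a wild automorphism?
\end{que}

\end{document}
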